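# A Kolmogorov–Rozanov theorem for determinantal processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the dependence between the restrictions of a discrete determinantal process to two disjoint sets $A$ and $B$ is determined up to constant factors. The kernel $K$ is Hermitian with spectrum in a compact subinterval of $(0,1)$, and the sets are arbitrary, possibly infinite. It is shown that the maximal correlation, the strong mixing coefficient and the largest linear canonical correlation are all comparable to the operator norm of the matrix $(|K_{ij}|^2)_{i\in A,\,j\in B}$. The constants depend only on the interval, and the spectral condition cannot be dropped. For stationary processes, two-sided bounds on the mixing rates follow with no smoothness assumption on the symbol. A sharp upper bound for the maximal correlation that holds for every Hermitian kernel is also given.

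## 1. Introduction

The question studied in this paper is how strongly two parts of a determinantal process depend on each other. Let $E$ be a countable set, and let $K$ be a Hermitian operator on $\ell^2(E)$ with $0\le K\le I$. The determinantal process with kernel $K$ is the family $X=(X_i)_{i\in E}$ of $\{0,1\}$-valued variables such that
$$P(X_i=1\text{ for all } i\in S)=\det (K_{ij})_{i,j\in S}$$
for every finite $S$; see Lyons [11]. Pairwise dependence is explicit, since $\operatorname{Cov}(X_i,X_j)=-|K_{ij}|^2$ for $i\ne j$. The difficulty is to pass from pairs of variables to arbitrary functions of $X_A=(X_i)_{i\in A}$ and $X_B$ when $A$ and $B$ are large.

For Gaussian families this passage is classical. Write $\rho$ for the maximal correlation, $\rho_L$ for the largest correlation between linear combinations, and $\alpha$ for the strong mixing coefficient. Kolmogorov and Rozanov [10], extending the bivariate result of Gebelein [6], proved the following for Gaussian families of any size.

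- (G1) $\rho=\rho_L$.
- (G2) $\alpha\le\rho\le2\pi\alpha$.

Thus both nonlinear coefficients can be read off from the covariances.

Less is known for determinantal processes. Biscio and Coeurjolly [2] asked for conditions on the kernel that control the strong mixing coefficients. Poinas, Delyon and Lavancier [15], working on $\mathbb R^d$, bounded $\alpha$ by the integral of $|K|^2$ over $A\times B$. Their argument uses negative association and has a discrete version, which gives
$$\alpha\le\sum_{i\in A,\,j\in B}|K_{ij}|^2. \tag{1.1}$$
They also obtained a reverse inequality for nonnegative kernels, with a factor that is exponentially small in the volumes of $A$ and $B$. Poinas [14] gave a related bound for absolute regularity, and Bufetov [4] estimated the covariances of multiplicative functionals.

Stationary determinantal processes on $\mathbb Z^d$ were shown to be Bernoulli by Lyons and Steif [12]. On $\mathbb Z$, for symbols bounded away from 0 and 1, the results of Shirai and Takahashi [16] and Fan, Liao and Qiu [5] show that $\psi$-mixing holds exactly when the symbol is in the Sobolev space $H^{1/2}$. That is the condition under which the sum in (1.1) is finite for two half-lines. For general random fields, Peyre [13] bounded $\rho$ by the norm of a matrix of pairwise maximal correlations, but each entry has to be maximized over conditionings on the other variables. None of these results gives the order of $\rho$ or $\alpha$ uniformly in $A$ and $B$.

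It is shown here that (G1) and (G2) hold for determinantal processes, up to constants, whenever the spectrum of $K$ stays away from 0 and 1. The common order of $\rho$, $\rho_L$ and $\alpha$ is the operator norm of the matrix whose entries are summed in (1.1). The proof interpolates between the kernel and its block diagonal part, as is customary for Gaussian covariances, and combines this with the smoothing by random flips used in the analysis of Boolean functions. The main step is a second-order covariance inequality, obtained from a sign symmetry of the minors that arise in the interpolation.

The dependence measures are defined in Section 2, and the results are stated in Section 3. Two examples are worked out in Section 4. Section 5 contains some remarks, and the remaining proofs are collected in Section 6.

## 2. Measures of dependence

Throughout, $A$ and $B$ are disjoint nonempty subsets of $E$. The notation $\|\cdot\|$ denotes the operator norm, and $\|\cdot\|_2$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix.

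**Definition 1.** The maximal correlation $\rho(A,B)$ is the smallest $c\ge0$ such that
$$|\operatorname{Cov}(f(X_A),g(X_B))|\le c\,\bigl(\operatorname{Var}f(X_A)\operatorname{Var}g(X_B)\bigr)^{1/2}$$
for all real square integrable $f(X_A)$ and $g(X_B)$. The linear correlation $\rho_L(A,B)$ is defined in the same way, with $f$ and $g$ restricted to finite linear combinations of the coordinates. The strong mixing coefficient is
$$\alpha(A,B)=\sup\{|P(U\cap V)-P(U)P(V)|: U\in\sigma(X_A),\ V\in\sigma(X_B)\}.$$
Finally, let
$$r_K(A,B)=\bigl\|(|K_{ij}|^2)_{i\in A,\,j\in B}\bigr\|.$$

The arguments $(A,B)$ are omitted when no confusion can arise. Each of the four quantities is the supremum of its values over finite subsets of $A$ and $B$. Also, the restriction of $X$ to a subset is determinantal, and its kernel is the corresponding principal submatrix of $K$. Therefore, in the proofs one may assume that $E=A\cup B$ is finite.

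**Fact 1.** *For every kernel, $4r_K\le\rho_L\le\rho$ and $\alpha\le\rho/4$.*

*Proof.* The bound on $\alpha$ follows by taking $f$ and $g$ to be indicators, and $\rho_L\le\rho$ is clear. Let $A$ and $B$ be finite. The matrix $(|K_{ij}|^2)$ has nonnegative entries, so there are nonnegative unit vectors $u$ and $v$ with $\sum u_i|K_{ij}|^2v_j=r_K$. Put
$$U=\sum_{i\in A}u_i(X_i-K_{ii}),\qquad V=\sum_{j\in B}v_j(X_j-K_{jj}). \tag{2.1}$$
Then $\operatorname{Cov}(U,V)=-r_K$. Distinct coordinates are negatively correlated, so $\operatorname{Var}U\le\sum u_i^2/4=1/4$, and likewise $\operatorname{Var}V\le1/4$. Hence $\rho_L\ge4r_K$. ∎

## 3. Comparison of the dependence measures

### 3.1. Kernels with spectrum away from 0 and 1

The following condition is used in this subsection.

- (S) There is a number $s\in(0,1)$ such that $\|2K-I\|\le s$.

Equivalently, $\eta I\le K\le(1-\eta)I$ with $\eta=(1-s)/2$. Let
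$$C=(1-\sqrt s)^{-4},$$
so that $C\le\eta^{-4}$.

Two lemmas are needed. For a binary vector $y$, let $y^{(i)}$ be $y$ with the $i$th coordinate flipped, and put
$$\delta_iF(y)=\tfrac12\bigl(F(y)-F(y^{(i)})\bigr).$$
The operators $\delta_i$ commute, and $\delta_i\delta_i=\delta_i$. For a finite set $A$, a random binary vector $Y$ and a real function $F$ on $\{0,1\}^A$, define
$$N(F)^2=\mathbb E\sum_{i,i'\in A}\bigl(\delta_i\delta_{i'}F(Y_A)\bigr)^2 .$$
The terms with $i=i'$ are first differences. For functions on $\{0,1\}^B$, $N$ is defined in the same way.

**Lemma 1.** *Suppose that $E=A\cup B$ is finite and that $Y$ is determinantal with a Hermitian kernel $M$ satisfying $\|2M-I\|\le m<1$. Then for all real $F$ and $G$,*
$$|\operatorname{Cov}(F(Y_A),G(Y_B))|\le\frac{4(1+m^2)}{(1-m)^2}\,r_M(A,B)\,N(F)N(G).$$

The proof of Lemma 1 is in Section 6.1. For a general function, $N(F)^2$ can be much larger than the variance. The next lemma shows that this does not happen after a random perturbation of the argument.

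**Lemma 2.** *Let $E$ be finite and $0<\lambda<1$. Suppose that $X$ is obtained from $Y$ by flipping each coordinate independently with probability $(1-\lambda)/2$.*

*(i) If $Y$ is determinantal with kernel $M$, then $X$ is determinantal with the kernel $K$ given by $2K-I=\lambda(2M-I)$.*

*(ii) If $F(Y_A)=\mathbb E(f(X_A)\mid Y)$, then*
$$N(F)^2\le\frac{\lambda^2(1+\lambda^2)}{(1-\lambda^2)^2}\operatorname{Var}f(X_A).$$

The proof of Lemma 2 is in Section 6.2. The two lemmas lead to the main result.

**Theorem 3.1.** *Suppose that (S) holds. Then for all disjoint $A,B\subset E$, finite or infinite,*
$$4r_K\le\rho_L\le\rho\le4C\,r_K \tag{3.1}$$
*and*
$$\frac{r_K}{8\ln(8C)}\le\alpha\le C\,r_K. \tag{3.2}$$
*In particular, $\rho_L\le\rho\le C\rho_L$ and $4\alpha\le\rho\le32\,C\ln(8C)\,\alpha$.*

The proof of Theorem 3.1 is in Section 6.3. No stationarity, decay or sign condition is imposed on $K$. Note also that $C\to1$ as $s\to0$, so (G1) becomes exact in that limit, uniformly in $A$ and $B$.

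Theorem 3.1 gives the mixing rates of stationary processes. Let $E=\mathbb Z^d$ and $K_{ij}=\hat\varphi(i-j)$, where the symbol $\varphi$ is a measurable function from the torus $\mathbb T^d$ to $[0,1]$. Condition (S) means that $|2\varphi-1|\le s$ almost everywhere. Write $|k|$ for the maximum norm and put
$$\tau(n)=\sum_{|k|\ge n}|\hat\varphi(k)|^2 .$$
Following the notation of [3], let $\rho^*(n)$ and $\alpha^*(n)$ be the suprema of $\rho(A,B)$ and $\alpha(A,B)$ over all pairs of sets at distance at least $n$. For $d=1$, let $\rho(n)$ and $\alpha(n)$ be the coefficients for $A=\{i\le0\}$ and $B=\{j\ge n\}$.

**Corollary 1.** *Suppose that $|2\varphi-1|\le s<1$ almost everywhere. Then for $n\ge1$,*
$$2^{1-d}\,\tau(3n)\le\rho^*(n)\le4C\,\tau(n),\qquad \frac{2^{-d-4}}{\ln(8C)}\,\tau(3n)\le\alpha^*(n)\le C\,\tau(n).$$
*If $d=1$ and $H_n$ is the Hankel matrix $(|\hat\varphi(n+i+j)|^2)_{i,j\ge0}$, then*
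$$4\|H_n\|\le\rho(n)\le4C\|H_n\|,\qquad \frac{\|H_n\|}{8\ln(8C)}\le\alpha(n)\le C\|H_n\|.$$

The proof of Corollary 1 is in Section 6.4.

### 3.2. Arbitrary Hermitian kernels

Without (S), the ratio $\rho/\rho_L$ is unbounded, as Example 2 will show. There is still an upper bound in terms of linear algebra alone. For a positive semidefinite operator $M$, let
$$\sigma_M(A,B)=\sup\{|\langle u,Mv\rangle|:\ \langle u,Mu\rangle\le1,\ \langle v,Mv\rangle\le1\},$$
where $u$ and $v$ are finitely supported in $A$ and $B$, respectively. This is the largest canonical correlation between the two parts of a Gaussian family with covariance $M$.

**Theorem 3.2.** *For every Hermitian kernel $0\le K\le I$ and all disjoint $A$ and $B$,*
$$\rho(A,B)\le\sigma_K(A,B)\,\sigma_{I-K}(A,B).$$
*Equality holds when $A$ and $B$ are single points.*

The proof of Theorem 3.2 is in Section 6.5. It uses the exterior algebra representation of determinantal measures in [11]. A related question for quantum systems, the maximal correlation of bosonic Gaussian states, was solved by Beigi and Rahimi-Keshari [1].

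**Corollary 2.** *If $aI\le K\le bI$ with $0\le a<b\le1$, then*
$$\rho(A,B)\le\frac{(b-a)^2}{(a+b)(2-a-b)},$$
*and the bound is attained.*

*Proof.* Wielandt's inequality ([8], Section 7.4) states that if $aI\le M\le bI$ and $u\perp v$, then
$$|\langle u,Mv\rangle|\le\frac{b-a}{b+a}\,\langle u,Mu\rangle^{1/2}\langle v,Mv\rangle^{1/2}.$$
Apply it to $K$ and to $I-K$, and use Theorem 3.2. Equality holds for the $2\times2$ kernel with diagonal entries $(a+b)/2$ and off-diagonal entries $(b-a)/2$. ∎

## 4. Two examples

The first example is a case where the earlier bounds give no decay.

**Example 1.** *Let $d=1$ and $\varphi(\theta)=\frac12(1+s\operatorname{sign}\cos\theta)$ with $0<s<1$. Then $\alpha(n)$, $\rho(n)$, $\alpha^*(n)$ and $\rho^*(n)$ are all of exact order $1/n$.*

*Proof.* For $k\neq0$, $|\hat\varphi(k)|^2$ equals $s^2/(\pi k)^2$ if $k$ is odd and 0 if $k$ is even. Thus $\tau(n)$ is of order $1/n$, and $\|H_n\|\le\tau(n)$. Among the $4n^2$ pairs $0\le i,j<2n$, half have $n+i+j$ odd, and all have $n+i+j<5n$. Testing $H_n$ on the indicator of $\{0,\dots,2n-1\}$ therefore gives $\|H_n\|\ge s^2/(25\pi^2n)$. The claim follows from Corollary 1. ∎

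For this process, the sum in (1.1) over two half-lines is infinite for every $n$, and $\psi$-mixing fails by [5].

The second example shows that a condition such as (S) is needed.

**Example 2.** *Let $A=\{1,2\}$, $B=\{3\}$ and $K=\frac12uu^T+ww^T$, where*
$$u=2^{-1/2}(1,1,0)^T,\qquad w=\bigl(\sqrt{\varepsilon/2},-\sqrt{\varepsilon/2},\sqrt{1-\varepsilon}\bigr)^T .$$
*As $\varepsilon\to0$, $\rho_L\to0$ while $\liminf\rho\ge2^{-1/2}$.*

*Proof.* The vectors $u$ and $w$ are orthonormal, so $K$ is a kernel of rank two. Hence $X_1=X_2=1$ forces $X_3=0$. These two events have probabilities $\varepsilon/2$ and $\varepsilon$, so the correlation of their indicators tends to $2^{-1/2}$.

On the other hand, $\operatorname{Cov}(X_i,X_3)=-\varepsilon(1-\varepsilon)/2$ for $i=1,2$, and $\operatorname{Var}X_3=\varepsilon(1-\varepsilon)$. The covariance matrix of $(X_1,X_2)$ tends to the invertible matrix with diagonal entries $3/16$ and off-diagonal entries $-1/16$. Thus $\rho_L=O(\sqrt\varepsilon)$. ∎

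The kernel $(1-t)K+tI/2$ satisfies (S) for $0<t<1$. Letting $t\to0$ in Example 2 shows that the best constant in $\rho\le C\rho_L$ tends to infinity as $s\to1$.

## 5. Concluding remarks

Under (S), the maximal correlation and the strong mixing coefficient between any two parts of a determinantal process are determined, up to constants, by the pairwise covariances. Some extensions and limitations are listed here.

1. Theorem 3.1 also applies to the maximal conditional correlation of Huang [9], given the values of $X$ on a finite set. Indeed, conditioning on $X_l=1$ gives a determinantal process whose kernel is the Schur complement of $K_{ll}$ in $K$ [11]. This kernel is at most $(1-\eta)I$, and its inverse is a principal submatrix of $K^{-1}$, so it satisfies (S) with the same $s$. Conditioning on $X_l=0$ is handled by passing to the complementary process, whose kernel is $I-K$. Thus (3.1) and (3.2) hold under every such conditioning, with conditional covariances in place of $-|K_{ij}|^2$.

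2. Theorem 3.2 allows symbols that take both of the values 0 and 1. On $\mathbb Z$, it gives $\rho(n)\to0$ whenever $\varphi$ or $1-\varphi$ is the spectral density of a completely regular sequence. Those densities were characterized by Helson and Sarason [7].

3. The two-sided estimates are not claimed for projection kernels or for processes on $\mathbb R^d$, where (S) fails. The rate at which the best constant grows as $s\to1$ is also not determined here.

## 6. Proofs

### 6.1. Proof of Lemma 1

*Step 1: Interpolation.* For $y\in\{0,1\}^E$, let $D_y=\operatorname{diag}(1-y_i)$. For any complex matrix $L$ indexed by $E$, put
$$P_L(y)=(-1)^{\sum_i(1-y_i)}\det(L-D_y).$$
If $L$ is a kernel, then by inclusion and exclusion $P_L$ is the probability function of the corresponding process. Let
$$M(u,v)=\begin{pmatrix}M_{AA}&uM_{AB}\\ vM_{BA}&M_{BB}\end{pmatrix}.$$
For $w\ne0$, conjugation by $\operatorname{diag}(wI_A,I_B)$ fixes $D_y$ and changes $M(u,v)$ into $M(wu,v/w)$. Hence the polynomial $P_{M(u,v)}(y)$ depends on $(u,v)$ only through $uv$. There is thus a polynomial $\Phi$ such that
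$$\Phi(uv)=\sum_yF(y_A)G(y_B)P_{M(u,v)}(y).$$
Since $M(0,0)$ is block diagonal, the covariance in the lemma equals $\Phi(1)-\Phi(0)$. Let
$$\Psi(t)=(t\Phi'(t))',\qquad\text{so that}\qquad \partial_u\partial_v\Phi(uv)=\Psi(uv).$$
Because $\Phi'(t)=t^{-1}\int_0^t\Psi$, we have
$$|\operatorname{Cov}(F(Y_A),G(Y_B))|\le\sup_{0\le t\le1}|\Psi(t)|. \tag{6.1}$$

Fix $t\in[0,1]$ and let
$$M_t=M(\sqrt t,\sqrt t)=\sqrt t\,M+(1-\sqrt t)M(0,0).$$
This matrix is Hermitian. Moreover, $Z=2M_t-I$ satisfies $\|Z\|\le m$, since passing to the block diagonal part does not increase the norm. Write $\mathbb E_t$ for expectation under $P_{M_t}$. The laws of $Y_A$ and of $Y_B$ under $P_{M_t}$ do not depend on $t$.

With $S=\operatorname{diag}(2y_i-1)$, we have $M_t-D_y=(S+Z)/2$. As in [5, 16], this matrix is invertible because $S$ is unitary and $\|Z\|<1$. Its inverse $\Gamma=\Gamma(y)=2(S+Z)^{-1}$ is Hermitian, and $\Gamma-2S=-\Gamma ZS$. Since $S$ is diagonal,
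$$\|\Gamma\|\le\frac2{1-m},\qquad \|\Gamma_{AB}\|\le\frac{2m}{1-m}. \tag{6.2}$$

*Step 2: Summation by parts.* For $i,i'\in A$ and $j,j'\in B$, let
$$Q_{ii'jj'}(y)=\frac{\partial^2P_L(y)}{\partial L_{ij}\,\partial L_{j'i'}}\bigg|_{L=M_t},$$
where the entries of $L$ are treated as independent variables. By the chain rule,
$$\Psi(t)=\sum_{i,i',j,j'}M_{ij}M_{j'i'}\sum_yF(y_A)G(y_B)\,Q_{ii'jj'}(y).$$

Up to a sign that does not depend on $y$, $Q_{ii'jj'}(y)$ equals $(-1)^{\sum_l(1-y_l)}$ times the minor of $M_t-D_y$ obtained by deleting rows $i,j'$ and columns $j,i'$. This minor contains none of the diagonal entries indexed by $i,i',j,j'$. Consequently,
$$Q_{ii'jj'}(y^{(l)})=-Q_{ii'jj'}(y)\qquad\text{for } l\in\{i,i',j,j'\}.$$
For such $l$ and any function $h$, the substitution $y\mapsto y^{(l)}$ gives
$$\sum_yh(y)\,Q_{ii'jj'}(y)=\sum_y\delta_lh(y)\,Q_{ii'jj'}(y).$$
We may therefore replace $F$ by $\delta_i\delta_{i'}F$ and $G$ by $\delta_j\delta_{j'}G$. This remains valid when $i=i'$ or $j=j'$, because $\delta_l\delta_l=\delta_l$.

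Differentiating the determinant twice also gives
$$Q_{ii'jj'}(y)=P_{M_t}(y)\,\bigl(\Gamma_{ji}\Gamma_{i'j'}-\Gamma_{i'i}\Gamma_{jj'}\bigr).$$
Define symmetric matrices $p$ and $q$, depending on $y$, by
$$p_{ii'}=|\delta_i\delta_{i'}F(y_A)|,\qquad q_{jj'}=|\delta_j\delta_{j'}G(y_B)|.$$
Since $M$ and $\Gamma$ are Hermitian, it follows that
$$|\Psi(t)|\le\mathbb E_t(T_1+T_2), \tag{6.3}$$
where
$$T_1=\sum_{i,i',j,j'}|M_{ij}||M_{i'j'}|\,p_{ii'}|\Gamma_{ii'}|\,q_{jj'}|\Gamma_{jj'}|,$$
$$T_2=\sum_{i,i',j,j'}|M_{ij}||\Gamma_{ij}|\,|M_{i'j'}||\Gamma_{i'j'}|\,p_{ii'}q_{jj'}.$$

*Step 3: Bounds for $T_1$ and $T_2$.* In $T_1$, use $|M_{ij}||M_{i'j'}|\le(|M_{ij}|^2+|M_{i'j'}|^2)/2$. The two resulting sums are equal by the symmetry $(i,j)\leftrightarrow(i',j')$. Thus
$$T_1\le\sum_{i,j}|M_{ij}|^2\xi_i\zeta_j,\qquad \xi_i=\sum_{i'}p_{ii'}|\Gamma_{ii'}|,\qquad \zeta_j=\sum_{j'}q_{jj'}|\Gamma_{jj'}|.$$
Each row of $\Gamma$ has Euclidean norm at most $\|\Gamma\|$. By the Cauchy–Schwarz inequality, $\|\xi\|_2\le\|\Gamma\|\,\|p\|_2$ and $\|\zeta\|_2\le\|\Gamma\|\,\|q\|_2$. Hence
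$$T_1\le r_M\|\Gamma\|^2\,\|p\|_2\|q\|_2. \tag{6.4}$$

For $T_2$, let $W=(|M_{ij}||\Gamma_{ij}|)_{i\in A,\,j\in B}$. Then
$$T_2=\operatorname{tr}(p\,WqW^T)\le\|W\|^2\,\|p\|_2\|q\|_2 .$$
For nonnegative unit vectors $x$ and $z$,
$$\Bigl(\sum_{i,j} x_iW_{ij}z_j\Bigr)^2\le\Bigl(\sum_{i,j} x_i|M_{ij}|^2z_j\Bigr)\Bigl(\sum_{i,j} x_i|\Gamma_{ij}|^2z_j\Bigr)\le r_M\|\Gamma_{AB}\|^2 .$$
The last inequality holds because all row sums and column sums of $(|\Gamma_{ij}|^2)_{i\in A,\,j\in B}$ are at most $\|\Gamma_{AB}\|^2$. Therefore
$$T_2\le r_M\|\Gamma_{AB}\|^2\,\|p\|_2\|q\|_2. \tag{6.5}$$

Finally, $p$ depends only on $y_A$ and $q$ only on $y_B$. The two marginal laws do not depend on $t$, so
$$\mathbb E_t(\|p\|_2\|q\|_2)\le N(F)N(G).$$
Combining this with (6.1)–(6.5) proves Lemma 1. ∎

### 6.2. Proof of Lemma 2

Given $Y$, the $X_i$ are independent with means $(1-\lambda)/2+\lambda Y_i$. For $S\subset E$, let $M_S$ be the corresponding principal submatrix. Then
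$$\mathbb E\prod_{i\in S}X_i=\sum_{T\subset S}\Bigl(\frac{1-\lambda}2\Bigr)^{|S\setminus T|}\lambda^{|T|}\det M_T=\det\Bigl(\frac{1-\lambda}2I+\lambda M_S\Bigr),$$
which is (i).

For (ii), condition on $Y=y$ and put
$$e_i=2y_i-1,\qquad \chi_i=\frac{2X_i-1-\lambda e_i}{\sqrt{1-\lambda^2}},\qquad \kappa=\frac{\lambda^2}{1-\lambda^2}.$$
The $\chi_i$ are conditionally independent, with mean 0 and variance 1. For a function $h$ of a single coordinate, let $\Delta=(h(1)-h(0))/2$. Direct calculation gives
$$\mathbb E(h(X_i)\chi_i\mid Y=y)=\sqrt{1-\lambda^2}\,\Delta,\qquad \delta_i\,\mathbb E(h(X_i)\mid Y=y)=\lambda e_i\Delta .$$
Applying this in one coordinate, and then in two distinct coordinates $i\ne i'$, yields
$$\delta_iF(y_A)=\sqrt\kappa\,e_i\,\mathbb E(f\chi_i\mid Y=y),\qquad \delta_i\delta_{i'}F(y_A)=\kappa\,e_ie_{i'}\,\mathbb E(f\chi_i\chi_{i'}\mid Y=y).$$
The variables $\chi_i$, together with the products $\chi_i\chi_{i'}$ over unordered pairs, are conditionally orthonormal and centered. By Bessel's inequality,
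$$\sum_{i,i'\in A}(\delta_i\delta_{i'}F(y_A))^2\le\max(\kappa,2\kappa^2)\operatorname{Var}(f(X_A)\mid Y=y).$$
Now take expectations, and use $\mathbb E\operatorname{Var}(f\mid Y)\le\operatorname{Var}f$ and
$$\max(\kappa,2\kappa^2)=\frac{\lambda^2\max(1-\lambda^2,2\lambda^2)}{(1-\lambda^2)^2}\le\frac{\lambda^2(1+\lambda^2)}{(1-\lambda^2)^2}.$$
This proves (ii). ∎

### 6.3. Proof of Theorem 3.1

Condition (S) passes to principal submatrices, so we may assume that $E=A\cup B$ is finite. In view of Fact 1, only the last inequality in (3.1) and the first inequality in (3.2) remain to be shown.

*The upper bound for $\rho$.* Take $\lambda=\sqrt s$, and define $M$ by $2M-I=(2K-I)/\lambda$. Then $\|2M-I\|\le\sqrt s$, so $M$ is a kernel, and $r_M=r_K/s$. Let $Y$ be determinantal with kernel $M$. By Lemma 2(i), $X$ can be realized by flipping the coordinates of $Y$ at random.

Given $f$ and $g$, put $F(Y_A)=\mathbb E(f(X_A)\mid Y)$ and $G(Y_B)=\mathbb E(g(X_B)\mid Y)$. Since $X_A$ and $X_B$ are conditionally independent given $Y$,
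$$\operatorname{Cov}(f(X_A),g(X_B))=\operatorname{Cov}(F(Y_A),G(Y_B)).$$
Lemma 1 with $m=\sqrt s$ and Lemma 2(ii) now give
$$\rho\le\frac{4(1+s)}{(1-\sqrt s)^2}\cdot\frac{r_K}{s}\cdot\frac{s(1+s)}{(1-s)^2}=\frac{4r_K}{(1-\sqrt s)^2}\Bigl(\frac{1+s}{1-s}\Bigr)^2 .$$
Because $1+s\le1+\sqrt s$, we have $(1+s)/(1-s)\le1/(1-\sqrt s)$. Hence $\rho\le4Cr_K$.

*The lower bound for $\alpha$.* Let $U$ and $V$ be as in (2.1). For real $\theta$, let $T=\operatorname{diag}(e^{\theta u_i}-1)_{i\in A}$. The entries of $T$ have a common sign and exceed $-1$. Thus
$$\mathbb E\exp\Bigl(\theta\sum_{i\in A} u_iX_i\Bigr)=\det(I+TK_{AA})=\det\bigl(I\pm|T|^{1/2}K_{AA}|T|^{1/2}\bigr),$$
and the last matrix is positive semidefinite. By Hadamard's inequality, its determinant is at most $\prod_i\mathbb Ee^{\theta u_iX_i}$. Hoeffding's lemma then gives $\mathbb Ee^{\theta U}\le e^{\theta^2/8}$, so
$$P(|U|\ge x)\le2e^{-2x^2}\qquad\text{for } x\ge0 .$$

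Let $U_t=\max(-t,\min(U,t))$. Then $\operatorname{Var}U_t\le\operatorname{Var}U\le1/4$, and
$$\mathbb E(U-U_t)^2=\int_0^\infty2x\,P(|U|>t+x)\,dx\le e^{-2t^2}.$$
The same bounds hold for $V$ and $V_t$. Choose $t^2=\ln(8C)$. The upper bound for $\rho$ that has just been proved gives
$$\begin{aligned}|\operatorname{Cov}(U,V)-\operatorname{Cov}(U_t,V_t)|&\le|\operatorname{Cov}(U-U_t,V)|+|\operatorname{Cov}(U_t,V-V_t)|\\&\le\rho\,e^{-t^2}\le r_K/2 .\end{aligned}$$
Since $\operatorname{Cov}(U,V)=-r_K$, it follows that $|\operatorname{Cov}(U_t,V_t)|\ge r_K/2$. On the other hand,
$$|\operatorname{Cov}(U_t,V_t)|=\Bigl|\int_{-t}^t\!\int_{-t}^t\operatorname{Cov}(1_{\{U>x\}},1_{\{V>z\}})\,dx\,dz\Bigr|\le4t^2\alpha .$$
Therefore $\alpha\ge r_K/(8\ln(8C))$, and Theorem 3.1 is proved. ∎

### 6.4. Proof of Corollary 1

For the two half-lines, the matrix $(|K_{ij}|^2)$ is $H_n$ after relabeling, so the last two estimates are instances of Theorem 3.1. Let $r^*(n)$ be the supremum of $r_K(A,B)$ over sets at distance at least $n$. For the first two estimates, it suffices to show that
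$$2^{-d-1}\tau(3n)\le r^*(n)\le\tau(n). \tag{6.6}$$
The upper bound holds because all row sums and column sums of the matrix are at most $\tau(n)$.

For the lower bound, let $w$ be uniform on $\{0,\dots,4n-1\}^d$, and consider the cubes
$$w+4nz+\{0,\dots,3n-1\}^d,\qquad z\in\mathbb Z^d .$$
Assign each cube to $A$ or to $B$ by an independent fair coin. The two resulting sets are at distance at least $n$.

Suppose that $|i-j|\ge3n$. Then $i$ and $j$ never lie in the same cube. In each coordinate, a given point falls in a gap with probability $1/4$, so both points are covered by cubes with probability at least $2^{-d}$. Hence $P(i\in A,\ j\in B)\ge2^{-d-2}$.

For a box $\Lambda=\{1,\dots,L\}^d$, every outcome satisfies
$$\sum_{i\in A\cap\Lambda,\ j\in B\cap\Lambda}|K_{ij}|^2\le r^*(n)\,|A\cap\Lambda|^{1/2}|B\cap\Lambda|^{1/2}\le r^*(n)L^d/2 .$$
The expectation of the left side is at least
$$2^{-d-2}\sum_{|k|\ge3n}|\hat\varphi(k)|^2\,|\Lambda\cap(\Lambda+k)| .$$
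Dividing by $L^d$ and letting $L\to\infty$ gives (6.6). ∎

### 6.5. Proof of Theorem 3.2

Assume that $E$ is finite. On $\mathcal H=\mathbb C^E\oplus\mathbb C^E$, the operator
$$\Pi=\begin{pmatrix}K&\sqrt{K(I-K)}\\ \sqrt{K(I-K)}&I-K\end{pmatrix}$$
is an orthogonal projection. Identify $\mathbb C^E$ with the first summand, and denote its standard basis by $(e_i)$. Let $\mathcal U$ be the range of $\Pi$, and let $\Omega$ be the wedge product of an orthonormal basis of $\mathcal U$. It is a unit vector in the exterior algebra $\bigwedge\mathcal H$.

Write $c(v)$ for exterior multiplication by $v$. These operators satisfy
$$c(u)c(v)+c(v)c(u)=0,\qquad c(u)^*c(v)+c(v)c(u)^*=\langle u,v\rangle I .$$
In the standard basis of $\bigwedge\mathcal H$, the operator $\nu_i=c(e_i)c(e_i)^*$ is diagonal and records whether the factor $e_i$ is present. By the Cauchy–Binet formula, the squared moduli of the coordinates of $\Omega$ form the determinantal law with kernel $\Pi$ [11]. Its restriction to $E$ is the law of $X$. Hence, for real functions $f$ and $g$,
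$$\mathbb E\bigl(f(X_A)g(X_B)\bigr)=\langle f(\nu_A)\Omega,\ g(\nu_B)\Omega\rangle ,$$
and $f(\nu_A)\Omega$ has squared norm $\mathbb Ef(X_A)^2$.

For $v_1,\dots,v_k\in\mathcal U^\perp$ and $w_1,\dots,w_l\in\mathcal U$, consider the vector
$$c(v_1)\cdots c(v_k)\,c(w_1)^*\cdots c(w_l)^*\,\Omega . \tag{6.7}$$
When the factors are taken from fixed orthonormal bases of $\mathcal U^\perp$ and $\mathcal U$, these vectors form an orthonormal basis of $\bigwedge\mathcal H$, up to signs. Thus (6.7) identifies $\bigwedge\mathcal H$ unitarily with
$$\bigoplus_{k,l}\ \textstyle\bigwedge^k\mathcal U^\perp\otimes\bigwedge^l\overline{\mathcal U},$$
where the bar denotes the conjugate space.

Let $\mathcal V_A=(I-\Pi)\mathbb C^A$ and $\mathcal W_A=\Pi\,\mathbb C^A$. Let $\mathcal H_A$ be the span of the vectors (6.7) whose factors lie in $\mathcal V_A$ and $\mathcal W_A$. For $v\in\mathcal V_A$ and $w\in\mathcal W_A$, the operators $c(v)$ and $c(w)^*$ add one such factor. Their adjoints annihilate $\Omega$, so by the anticommutation relations they send (6.7) to a linear combination of terms with one factor deleted. All four operators therefore preserve $\mathcal H_A$.

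For $i\in A$ we have $c(e_i)=c((I-\Pi)e_i)+c(\Pi e_i)$, so $\nu_i$ preserves $\mathcal H_A$. It also preserves the exterior degree. It follows that $f(\nu_A)\Omega$ has components only where $k=l$, that is,
$$f(\nu_A)\Omega=\sum_{k\ge0}f_k,\qquad f_k\in\textstyle\bigwedge^k\mathcal V_A\otimes\bigwedge^k\overline{\mathcal W_A}.$$
Here $f_0=\mathbb Ef(X_A)\,\Omega$, so the squared norms of the $f_k$ with $k\ge1$ add up to $\operatorname{Var}f(X_A)$. There is a corresponding decomposition $g(\nu_B)\Omega=\sum_kg_k$.

For $u,v\in\mathbb C^E$, we have $\langle\Pi u,\Pi v\rangle=\langle u,Kv\rangle$. Hence the product of the orthogonal projections onto $\mathcal W_A$ and $\mathcal W_B$ has norm $\sigma_K$. In the same way, the product of the projections onto $\mathcal V_A$ and $\mathcal V_B$ has norm $\sigma_{I-K}$. The $k$th exterior power of an operator of norm $\sigma$ has norm at most $\sigma^k$, so
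$$|\langle f_k,g_k\rangle|\le(\sigma_K\sigma_{I-K})^k\,\|f_k\|_2\|g_k\|_2 .$$
Sum over $k\ge1$, and use $\sigma_K\sigma_{I-K}\le1$ and the Cauchy–Schwarz inequality. This gives $\rho\le\sigma_K\sigma_{I-K}$.

If $A=\{i\}$ and $B=\{j\}$ with $X_i$ and $X_j$ nonconstant, both sides equal
$$\frac{|K_{ij}|^2}{\bigl(K_{ii}(1-K_{ii})K_{jj}(1-K_{jj})\bigr)^{1/2}} .$$
If either variable is constant, both sides are zero. This completes the proof of Theorem 3.2. ∎
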